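\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sharp incidence bounds on rich joints and multijoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given collections of $L_1,\ldots,L_n$ lines in $\F^n$, let $N(x)$ be the number of ways to choose one line through $x$ from each collection so that the directions span $\F^n$. Zhang proved that $\lesssim_n (L_1\cdots L_n/\lambda)^{\frac1{n-1}}$ points have $N(x)\geq\lambda$. We show that, in characteristic zero, only $\lesssim_n (L_1\cdots L_n/(k\lambda))^{\frac1{n-1}}+\min_iL_i/k$ of these points lie in $k$ or more lines of each collection.

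This removes the genericity hypothesis from Iliopoulou's bound on generic joints, and extends that bound from $\R$ to every field of characteristic zero. For a single collection of lines, it determines, together with the Szemer\'edi--Trotter theorem, the maximal number of such points up to a constant, for all values of the parameters.

We also prove a version in characteristic $p$. In $\F_p^n$, for $\lambda\sim k^n$, it is sharp for every $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a field and $n\geq2$. When $n$ lines in $\F^n$ with linearly independent directions pass through a common point, they form a \emph{joint} there. Guth and Katz \cite{GK1} for $n=3$, and then Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{Qu} for all $n$, showed that $L$ lines in $\R^n$ form $\lesssim L^{\frac n{n-1}}$ joints.\footnote{Unless a subscript says otherwise, the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend on $n$ alone.} We are interested in joints that lie in many lines.

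\begin{definition}
Let $\fL_1,\ldots,\fL_n$ be sets of $L_1,\ldots,L_n$ lines in $\F^n$, not necessarily disjoint. We write $l_i(x)$ for the number of lines of $\fL_i$ through $x$, and $N(x)$ for the number of tuples in $\fL_1\times\cdots\times\fL_n$ that form a joint at $x$. A \emph{multijoint} is a point with $N(x)\geq1$.

For a single set $\fL$ of $L$ lines, we take $\fL_i=\fL$ for all $i$ and write $l(x)$ for $l_i(x)$. A joint is \emph{generic} if every $n$ distinct lines of $\fL$ through it have independent directions. The set of generic joints with $k\leq l(x)<2k$ is denoted by $J^k(\fL)$.
\end{definition}

Iliopoulou \cite{Il} proved that there are $\lesssim(L_1\cdots L_n)^{\frac1{n-1}}$ multijoints in $\F^3$ and in $\R^n$. She also proved that, in $\R^n$ and for $k\geq n$,
\begin{equation}\label{eq:generic}
|J^k(\fL)|\lesssim\frac{L^{\frac n{n-1}}}{k^{\frac{n+1}{n-1}}}+\frac Lk,
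\end{equation}
and showed that \eqref{eq:generic} is false without genericity.

The multijoints bound has since been superseded by Zhang's theorem \cite{Zh}, which states that over any field
\begin{equation}\label{eq:zhang}
\sum_xN(x)^{\frac1{n-1}}\lesssim(L_1\cdots L_n)^{\frac1{n-1}}.
\end{equation}
Later work improved the constants and replaced lines by other objects \cite{YZ,TYZ,CY}. For generic joints, however, \eqref{eq:zhang} gives only Hablicsek's bound $(L/k)^{\frac n{n-1}}$ \cite{Ha}, which misses the main term of \eqref{eq:generic} by a factor $k^{\frac1{n-1}}$.

In \cite{Il} this factor comes from polynomial partitioning, as it does in the estimates on rich points in $\R^3$ of \cite{GK2,CI}. It therefore depends on the real field. (For related bounds on rich lines in $\C^n$, see \cite{DG,Za}.) In the plane the factor amounts to the Szemer\'edi--Trotter theorem, which Lewko \cite{Le} and Miao and Xie \cite{MX} recently extended to all fields; see also Yu \cite{Yu} and \cite{Two}. This suggests the following.

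\medskip\noindent\textbf{Question.} \textit{Can the factor $k^{\frac1{n-1}}$ be gained over \eqref{eq:zhang} in every dimension, without genericity, and over fields other than $\R$?}\medskip

We show that it can.

\begin{theorem}\label{main}
Let $\F$ have characteristic $0$, and let $k,\lambda\geq1$. If $J$ is the set of points with $N(x)\geq\lambda$ and $l_i(x)\geq k$ for all $i$, then
$$|J|\lesssim\left(\frac{L_1\cdots L_n}{k\lambda}\right)^{\frac1{n-1}}+\frac{\min_iL_i}{k}.$$
\end{theorem}

The case $k=\lambda=1$ is the multijoints bound. For a single collection, the case $\lambda\sim k^n$ gives \eqref{eq:generic}. To our knowledge Theorem \ref{main} is new even over $\R$. For a single collection it leads to the exact order of magnitude.

\begin{theorem}\label{extremal}
Let $\F$ have characteristic $0$. Let $n\geq3$, let $k\geq2$ be an integer, and let $k^2\leq\lambda\leq k^n$ and $L\geq C_nk$, with $C_n$ sufficiently large. The largest number of points with $l(x)\geq k$ and $N(x)\geq\lambda$ that a set of at most $L$ lines in $\F^n$ can have is
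$$\sim\ \min\left\{\left(\frac{L^n}{k\lambda}\right)^{\frac1{n-1}},\ \frac{L^2}{k^3}\right\}+\frac Lk.$$
\end{theorem}

In characteristic $p$, the gain also depends on the average number of joints on a line.

\begin{theorem}\label{charp}
Let $\F$ have characteristic $p>0$, let $\fL$ be a set of $L$ lines in $\F^n$, and let $k,\lambda\geq1$. Let $J$ be a set of points with $k\leq l(x)<2k$ and $N(x)\geq\lambda$. Suppose that $t:=k|J|/L$ exceeds a suitable constant $C_n$, and for integers $r\geq0$ put
\begin{equation}\label{eq:gain}
g_r:=\min\left\{\frac k{t^r},\ \Big(\frac pt\Big)^{r+1}\right\}.
\end{equation}
Then
$$|J|\lesssim\left(\frac{L^n}{g_0\lambda}\right)^{\frac1{n-1}}.$$
If $\F=\F_p$, then $g_0$ may be replaced by $g_r$ whenever $p^r\leq k$.
\end{theorem}

For $n\geq3$, the first assertion can be rewritten, with no condition on $t$, as
$$|J|\lesssim\left(\frac{L^n}{k\lambda}\right)^{\frac1{n-1}}+\left(\frac{kL^{n-1}}{p\lambda}\right)^{\frac1{n-2}}+\frac Lk.$$
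When $\lambda\sim k^n$, Theorem \ref{charp} is sharp in $\F_p^n$ for all possible $k$ and $t$, and in every field of characteristic $p$ for $k,t\leq p$ (see Section \ref{examples}). It has the following consequence for generic joints.

\begin{corollary}\label{corgeneric}
The bound \eqref{eq:generic} holds in every field of characteristic $0$. It holds in characteristic $p$ if $Lk^{n-3}\leq c_np^{n-1}$, for a suitable $c_n>0$.
\end{corollary}

\noindent\textit{\textbf{Strategy.}} Let $d$ be a small multiple of the average number of joints on a line. We estimate in two ways the number of conditions that the joints impose on polynomials of degree $d$.

For the lower bound, we cover the joints by varieties of small total degree and apply the joints theorem for varieties of Tidor, Yu and Zhao \cite{TYZ}.

The upper bound replaces polynomial partitioning. In characteristic $0$, it says that some half of $J$ imposes only $\lesssim|J|/k$ conditions. To prove it, we let our polynomials have a larger degree $wd$ in one generic linear form $s$. We show that this multiplies the number of conditions by about $w$, until the conditions become independent. Independent conditions give a non-zero determinant, which is a polynomial in the coefficients of $s$. It vanishes to high order whenever $s$ is constant on a rich line, so its degree limits the number of incidences.

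Several of these ideas have precedents. Dvir and Gopi \cite{DG} used rich lines to bound the number of conditions imposed by a set in $\C^n$. Unequal degrees and differentiation take the place of topology in \cite{Le,MX}. Comparing the size of a determinant with its divisibility is the method of \cite{BP,HB}. Differentiating with respect to a generic parameter follows \cite{EKL}, and our covers are in the spirit of Walsh \cite{Wa}. We claim no novelty for $n=2$; in particular, we have not been able to compare our argument with the short planar proof in \cite{Two}.

\medskip\noindent\textbf{Remark.} Two questions of sharpness remain open here. The first concerns non-prime fields of characteristic $p$ when $k$ or $t$ exceeds $p$; for the plane, see \cite{Yu}. The second concerns strictly generic joints, since our extremal examples are not generic. For those we show only that the exponent of $k$ in \eqref{eq:generic} is optimal in $\R^3$.

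\section{Tools and preliminaries}

In characteristic $0$ we set $p=\infty$, $1/p=0$ and $p^0=1$.

\begin{definition}
For a set $Y$, let $h_Y(d)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $d$. For $\rho\geq1$, a finite set $P\subset\F^n$ is \emph{$(d,\rho)$-sparse} if $|Y|\leq\rho\,h_Y(d)$ for all $Y\subset P$.
\end{definition}

Note that $h_Y(d)$ is unchanged by extending the field, and that $h_{Y\cup Y'}\leq h_Y+h_{Y'}$. Varieties will always be irreducible. We quote three results.

\begin{theorem}[Tidor, Yu, Zhao {\cite[Theorem 1.9]{TYZ}}]\label{tyz}
Let $m\geq2$, and let $e_1,\ldots,e_m$ be positive integers with sum $n$. Let $\mathcal V_i$ be a finite set of $e_i$-dimensional varieties in $n$-space over any field, of total degree $D_i$. Let $M(x)$ be the number of tuples in $\mathcal V_1\times\cdots\times\mathcal V_m$ whose members all have $x$ as a regular point, with tangent spaces that together span the whole space. Then $\sum_xM(x)^{\frac1{m-1}}\lesssim(D_1\cdots D_m)^{\frac1{m-1}}$.
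\end{theorem}

\begin{theorem}[Horn \cite{Ho}]\label{horn}
A finite family of vectors can be partitioned into $m$ linearly independent subfamilies if every subfamily $Y$ has rank at least $|Y|/m$.
\end{theorem}

\begin{lemma}[Dvir, Kopparty, Saraf, Sudan \cite{DKSS}]\label{sz}
The order of vanishing of a non-zero polynomial $\Delta$ in $m$ variables over $\F_p$, averaged over the points of $\F_p^m$, is at most $(\deg\Delta)/p$.
\end{lemma}

\subsection{Weighted degrees}
Let $\xi=(\xi_2,\ldots,\xi_n)$ be indeterminates. Let $K$ be the separable closure of $\overline\F(\xi)$, let $\Omega$ be its algebraic closure, and let $R=\Omega[x_1,\ldots,x_n]$. Our generic linear form is
$$s:=x_1+\xi_2x_2+\cdots+\xi_nx_n.$$
Fix an integer $w\geq1$. By a \emph{monomial} we mean a product $s^jx_2^{a_2}\cdots x_n^{a_n}$, and its \emph{weight} is $j/w+a_2+\cdots+a_n$. For an integer $m\geq1$, let $R_m$ be the span of the monomials of weight at most $m$. For an ideal $\mathfrak a$, put $H_{\mathfrak a}(m)=\dim R_m/(R_m\cap\mathfrak a)$. For a set $Y\subset\Omega^n$ with ideal $I(Y)$, put $H_Y=H_{I(Y)}$.

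The embedding $\iota=(s,s^2,\ldots,s^w,x_2,\ldots,x_n)$ pulls the polynomials of degree at most $m$ back to exactly $R_m$. For a variety $Z\subset\Omega^n$, put $\deg_wZ=\deg\iota(Z)$. When $w=1$ we have $H_Y=h_Y$ and $\deg_wZ=\deg Z$. If $\dim Z=e$, standard facts about $\iota(Z)$ give the following.

\begin{enumerate}
\item[(F1)] (Chardin \cite{Ch}) $H_Z(m)\leq\binom{m+e}e\deg_wZ\leq(2m)^e\deg_wZ$.
\item[(F2)] (B\'ezout) If $f\in R_m$ does not vanish identically on $Z$, then the components $W$ of $Z\cap\{f=0\}$ have dimension $e-1$, and $\sum_W\deg_wW\leq m\deg_wZ$.
\item[(F3)] If $u_1,\ldots,u_e\in R_1$ are algebraically independent on $Z$, then $[\Omega(Z):\Omega(u_1,\ldots,u_e)]\leq\deg_wZ$. Equality holds for a general choice of the $u_j$.
\end{enumerate}

We say that $Z$ is \emph{cut out in weight $m$} if it is an irreducible component of the zero set of a subset of $R_m$. For such varieties (F1) has a converse. It is a weighted form of a theorem of Chardin and Philippon \cite{CP}, and we prove it with the classical B\'ezoutian argument (see \cite{SS}).

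\begin{lemma}\label{interp}
Let $Z_1,\ldots,Z_q$ be distinct $e$-dimensional components of the zero set of $X\subset R_m$. Let $\mathfrak q_i\supset X$ be an $I(Z_i)$-primary ideal of length $\nu_i$, and let $\mathfrak a=\bigcap_i\mathfrak q_i$.
\begin{enumerate}[(a)]
\item If $u_1,\ldots,u_e\in R_1$ are algebraically independent on each $Z_i$, then $B=(R/\mathfrak a)\otimes_{\Omega[u]}\Omega(u)$ is spanned over $\Omega(u)$ by monomials of weight at most $nm$.
\item For $M\geq nm$ we have $H_{\mathfrak a}(M)\geq\binom{M-nm+e}e\sum_i\nu_i\deg_wZ_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take general linear combinations $f_1,\ldots,f_{n-e}$ of elements of $X$, so that each $Z_i$ is a component of their zero set. With new indeterminates $c_1,\ldots,c_e$, put $f_{n-e+j}=u_j-c_j$. Then $B$ is a quotient of $\Omega(c)[x]/(f_1,\ldots,f_n)$ supported at isolated zeros of $f_1,\ldots,f_n$. Extend scalars to $\overline{\Omega(c)}$, and let $\mathcal A$ be the product of the local rings of this system at its isolated zeros. It suffices to show that the monomials of weight at most $nm$ span $\mathcal A$.

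In the coordinates $y=(s,x_2,\ldots,x_n)$, telescoping gives
$$f_i(y)-f_i(y')=\sum_jf_{ij}(y,y')(y_j-y_j'),$$
where $f_{ij}$ has weight at most $m$ in $y$. Regard $\Theta=\det(f_{ij})$ as an element of $\mathcal A\otimes\mathcal A$. By Cramer's rule, $(y_j-y_j')\Theta=0$ for all $j$. Hence
$$T:\mathcal A^*\to\mathcal A,\qquad T\phi=(1\otimes\phi)\Theta,$$
is $\mathcal A$-linear. Every non-zero submodule of $\mathcal A^*$ contains a simple one, and so contains the evaluation at some isolated zero $z$. The image of this evaluation is $\det(f_{ij}(y,z))$. By Wiebe's lemma \cite[Section 2.3]{BH}, a determinant expressing $f_1,\ldots,f_n$ in terms of the $y_j-z_j$ generates the socle of the local ring of the system at $z$, so it is non-zero. Thus $T$ is injective, and hence surjective. Its image lies in the span of the monomials of weight at most $nm$.

(b) Take $u$ general. The ring $B$ is the product of the localisations of $R/\mathfrak a$ at the primes $I(Z_i)$, so by (F3) it has dimension $\sum_i\nu_i\deg_wZ_i$ over $\Omega(u)$. Choose a basis of monomials of weight at most $nm$. Their products with the $u^\alpha$, $|\alpha|\leq M-nm$, lie in $R_M$ and are linearly independent modulo $\mathfrak a$.
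\end{proof}

\begin{lemma}\label{reduced}
If an $e$-dimensional variety $Z$ is cut out in weight $m$, then $I(Z)\cap R_{3n^2m}$ contains $n-e$ polynomials whose gradients are independent at a general point of $Z$.
\end{lemma}

\begin{proof}
Put $M=3n^2m$. The prime $I(Z)$ is minimal over the ideal generated by $I(Z)\cap R_M$. Let $\mathfrak q$ be the corresponding primary component, and let $\nu$ be its length. Since $\mathfrak q\cap R_M=I(Z)\cap R_M$, Lemma \ref{interp} and (F1) give
$$\frac1\nu\geq\binom{M-nm+e}e\Big/\binom{M+e}e=\prod_{j=1}^e\Big(1-\frac{nm}{M+j}\Big)\geq\frac23.$$
So $\nu=1$, which means that $I(Z)\cap R_M$ generates $I(Z)$ near a general point of $Z$. The Jacobian criterion completes the proof.
\end{proof}

From now on, $\beta:=(2n)^{n+1}$. A \emph{cover} of $Y$ is a finite family of varieties in $\Omega^n$, possibly including single points, whose union contains $Y$.

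\begin{lemma}\label{cover}
For every $m\geq1$, every algebraic set $Y\subset\Omega^n$ has a cover by varieties $Z$ that are cut out in weight $\beta m$ and satisfy
$$\sum_Zm^{\dim Z}\deg_wZ\leq(n+1)^2H_Y(\beta m).$$
\end{lemma}

\begin{proof}
For $0\leq j\leq n+1$, let $m_j=(2n)^jm$, and let $X_j$ be the zero set of $I(Y)\cap R_{m_j}$. Thus $X_0\supset\cdots\supset X_{n+1}\supset Y$. For $0\leq j,e\leq n$, let $\mathcal Z_{j,e}$ be the set of $e$-dimensional common components of $X_j$ and $X_{j+1}$.

These families cover $Y$. Indeed, given a component $Y'$ of $Y$, the largest dimension of a component of $X_j$ containing $Y'$ is non-increasing in $j$. It is therefore the same for two consecutive indices $j$ and $j+1$, and a component of $X_{j+1}$ attaining it is also a component of $X_j$.

Let $W$ be the union of the members of $\mathcal Z_{j,e}$. Since $W\subset X_{j+1}$, Lemma \ref{interp} gives
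$$H_Y(\beta m)\geq H_Y(m_{j+1})\geq H_W(m_{j+1})\geq\binom{nm_j+e}e\sum_{Z\in\mathcal Z_{j,e}}\deg_wZ.$$
The binomial coefficient is at least $m^e$. Now sum over $j$ and $e$.
\end{proof}

\section{Finding appropriate varieties}

\subsection{Cheapest covers}
Put $\gamma=2(n+1)^2(2\beta)^n$ and $A=6n^3\beta\gamma$. Fix an integer $d\geq1$, and let $d_e=A^{n+1-e}d$ for $1\leq e\leq n$. For a variety $Z$ of dimension $e$, define
$$\cost(Z):=d_1\cdots d_e\deg_wZ\sim d^e\deg_wZ.$$
The cost of a cover is the sum of the costs of its members. Costs are integers, so every finite set has a cheapest cover.

\begin{lemma}\label{cheap}
A cheapest cover of a finite set $Y$ has cost $\lesssim H_Y(\beta d)$. Each member $Z$ of dimension $e\geq1$ has the following properties.
\begin{enumerate}[(a)]
\item If $m<d_e$ and $f\in R_m$ vanishes on $Y\cap Z$, then $f$ vanishes on $Z$.
\item There are $n-e$ polynomials in $I(Z)\cap R_{d_e/(2n)}$ whose gradients are independent at a general point of $Z$.
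\end{enumerate}
\end{lemma}

\begin{proof}
The bound on the cost is Lemma \ref{cover} with $m=d$. If (a) failed, then by (F2) we could lower the cost by replacing $Z$ with the components of $Z\cap\{f=0\}$.

For (b) we may assume that $e<n$. Apply Lemma \ref{cover} to $Z$ with $m=\gamma d_{e+1}$, and use (F1). We obtain a variety $Z'\supset Z$, of some dimension $e'$, which is cut out in weight $\beta m$ and satisfies
$$m^{e'}\deg_wZ'\leq(n+1)^2(2\beta m)^e\deg_wZ\leq\tfrac12\gamma m^e\deg_wZ.$$
If $e'>e$, then
$$\cost(Z')\leq d_1\cdots d_e\,d_{e+1}^{\,e'-e}\deg_wZ'\leq\tfrac12\gamma^{1+e-e'}\cost(Z)<\cost(Z),$$
which is impossible. So $Z=Z'$ is cut out in weight $\beta m$. Since $3n^2\beta m=d_e/(2n)$, Lemma \ref{reduced} gives (b).
\end{proof}

\begin{corollary}\label{smooth}
Every finite set $Y$ has a cover with $\sum_Zd^{\dim Z}\deg Z\lesssim h_Y(\beta d)$, such that each point of $Y$ is a regular point of some member.
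\end{corollary}

\begin{proof}
Take $w=1$ and a cheapest cover of $Y$. Let $Z$ be a member of dimension $e$, where $1\leq e\leq n-1$. By Lemma \ref{cheap}(b), some Jacobian minor of degree at most $d_e/2$ vanishes at the singular points of $Z$, but not on all of $Z$. By (F2), the points of $Y$ that are regular on no member therefore have a cover of at most half the original cost. Repeat the argument with these points. The process terminates, and the total cost is at most twice the original one.
\end{proof}

\subsection{The degree of the generic linear form}
If $Z$ is defined over $\overline\F$ and has positive dimension, then $s$ is generic with respect to $Z$, and $\deg_wZ\geq w\deg Z$. The members of a cheapest cover may depend on $\xi$. The next lemma shows that nearly the same bound holds for them. This is where the characteristic enters.

\begin{lemma}\label{degree}
Suppose that $Y\subset\F^n$ is finite and $p\geq8A^nwd$. Then every member $Z$ of positive dimension in a cheapest cover of $Y$ satisfies $\deg_wZ\geq\frac12w\deg Z$.
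\end{lemma}

\begin{proof}
Put $e=\dim Z$, $\delta=\deg Z$, $m=d_e/(2n)$ and $D=wm$. Then $p\geq16nD$. Since $\deg_w\Omega^n=w$, we may assume that $e<n$.

\emph{Step 1: the ideal of $Z$ is stable under differentiation in $\xi$.} By Lemma \ref{cheap}(a), $I(Z)\cap R_m=I(Y\cap Z)\cap R_m$. The points of $Y$ have coordinates in $\F$, so this space is spanned by elements of $K[x]$. We may therefore choose the polynomials $f_1,\ldots,f_{n-e}$ of Lemma \ref{cheap}(b) in $\mathfrak p:=I(Z)\cap K[x]$. They generate the maximal ideal of $R_{I(Z)}$. As $\Omega/K$ is purely inseparable, $R_{I(Z)}=K[x]_{\mathfrak p}\otimes_K\Omega$. Hence the $f_j$ also generate $\mathfrak pK[x]_{\mathfrak p}$, and the fraction field $E$ of $K[x]/\mathfrak p$ satisfies $E\otimes_K\Omega=\Omega(Z)$.

The derivations $\partial_i=\partial/\partial\xi_i$ extend to $K$, and then to $K[x]$ by setting $\partial_ix_j=0$. Since $\partial_is=x_i$, we have $\partial_if_j\in R_{m+1}$. At each $q\in Y\cap Z$ we have $(\partial_if_j)(q)=\partial_i(f_j(q))=0$. So $\partial_if_j\in\mathfrak p$, by Lemma \ref{cheap}(a). For any $f\in\mathfrak p$ we can write $af=\sum_ja_jf_j$ with $a\notin\mathfrak p$, and differentiating shows that $\partial_if\in\mathfrak p$. Thus the $\partial_i$ act on $E$.

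\emph{Step 2: the behaviour of $s$ at infinity.} The field $\overline\F$ is infinite. So we can choose linear forms $u_1,\ldots,u_e$ in $x_1,\ldots,x_n$, with coefficients in $\overline\F$, that have no common zero on the part of the projective closure of $Z$ at infinity. Put $K_0=K(u_1,\ldots,u_{e-1})$ and $u=u_e$. By Noether normalisation, $[E:K_0(u)]=\delta$, each $x_i$ is integral over $K_0[u]$, and each $x_i/u$ is integral over $K_0[1/u]$. All dimensions below are over $K_0$.

The ring $\mathcal O=K_0[x_1/u,\ldots,x_n/u,1/u]\subset E$ is free of rank $\delta$ over $K_0[1/u]$. So $G=\mathcal O/u^{-1}\mathcal O$ has dimension $\delta$. Let $\sigma\in G$ be the class of $s/u$. We claim that
\begin{equation}\label{eq:jordan}
\dim\sigma^jG\geq\delta(1-j/p)\qquad\text{for }0\leq j<p.
\end{equation}
Write $u=\alpha s+\sum_{i\geq2}\alpha_ix_i$ with $\alpha,\alpha_i\in K$, and let $\partial=\sum_i\alpha_i\partial_i$. This derivation preserves $K_0$ and kills all the $x_i$ and $u_j$. It therefore acts on $G$, and $\partial\sigma=1-\alpha\sigma$. If $1\leq j<p$ and $\sigma^jg\in\sigma^{j+1}G$, then applying $\partial$ and dividing by $j$ gives $\sigma^{j-1}g\in\sigma^jG$. By induction, $g\in\sigma G$. So the quotients $\sigma^jG/\sigma^{j+1}G$, $0\leq j<p$, all have the dimension of $G/\sigma G$. That dimension is then at most $\delta/p$, and \eqref{eq:jordan} follows.

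\emph{Step 3: counting functions.} Let $V_M\subset E$ be the $K_0$-span of the polynomials of ordinary degree at most $M$. The spaces $u^{-M}V_M$ increase to $\mathcal O$, so we can fix $M\geq nD$ such that $u^{-M}V_M$ maps onto $G$. Put $c=4nD$, so that $c\leq p/4$, and let
$$V=V_M+sV_M+\cdots+s^cV_M.$$
The $f_j$ have ordinary degree at most $D$. By Lemma \ref{interp}(a) with $w=1$, the field $E$ has a basis over $K_0(u)$ contained in $V_{nD}$. Hence $\dim V_M\geq(M-nD+1)\delta$. For $1\leq j\leq c$, the summands of $V$ preceding $s^jV_M$ lie in $u^{M+j-1}\mathcal O$, while the image of $s^jV_M$ in $u^{M+j}\mathcal O/u^{M+j-1}\mathcal O\cong G$ is $\sigma^jG$. By \eqref{eq:jordan},
$$\dim V\geq(M-nD+1)\delta+\tfrac34c\delta=(M+1)\delta+\tfrac12c\delta.$$

On the other hand, $E/K_0$ is a function field in one variable. Let $\delta'$ be the degree of the pole divisor $(s)_\infty$. The poles of the elements of $V$ are bounded by the effective divisor $M(u)_\infty+c(s)_\infty$, of degree $M\delta+c\delta'$. The functions without poles form a field of degree at most $\delta$ over $K_0$. Therefore
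$$\dim V\leq M\delta+c\delta'+\delta.$$
It follows that $\delta'\geq\delta/2$. In particular $s$ is transcendental over $K_0$, and $[E:K_0(s^w)]=w\delta'$. As $u_1,\ldots,u_{e-1},s^w\in R_1$, (F3) gives $\deg_wZ\geq w\delta'\geq w\delta/2$.
\end{proof}

\begin{corollary}\label{partition}
Let $P\subset\F^n$ be $(d,\rho)$-sparse, and let $p\geq8A^nwd$. Then $P$ can be partitioned into $\lesssim1+\rho/w$ sets $Q$ with $H_Q(\beta d)=|Q|$.
\end{corollary}

\begin{proof}
Let $Y\subset P$, and take a cheapest cover of $Y$. A member of dimension $0$ costs $1$ and contains one point. For a member $Z$ of dimension $e\geq1$, sparseness, (F1) with $w=1$, and Lemma \ref{degree} give
$$|Y\cap Z|\leq\rho\,h_Z(d)\lesssim\rho\,d^e\deg Z\lesssim\frac\rho w\cost(Z).$$
By Lemma \ref{cheap}, $|Y|\lesssim(1+\rho/w)H_Y(\beta d)$. Now apply Theorem \ref{horn} to the evaluations at the points of $P$, viewed as linear functionals on $R_{\beta d}$.
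\end{proof}

\section{Counting rich joints}

\subsection{Sparse sets have few incidences}
Suppose that $Q\subset\F^n$ and $H_Q(m)=|Q|$. Then there are $|Q|$ monomials of weight at most $m$ whose values on $Q$ form an invertible matrix $\mathcal M_Q$, with one row for each point. Its entries lie in $\F[\xi]$, and its determinant $\Delta_Q\neq0$ satisfies
\begin{equation}\label{eq:det}
\deg\Delta_Q\leq wm|Q|.
\end{equation}

\begin{lemma}\label{determinant}
If $Q\subset\F^n$ and $H_Q(m)=|Q|$, then the number of incidences between $Q$ and any finite set $\fL$ of lines is at most $3m|\fL|+(w+1)|Q|$.
\end{lemma}

\begin{proof}
Lines parallel to the $x_1$-axis contribute at most $|Q|$ incidences. Let $\fL'$ consist of the other lines $\ell\in\fL$ with $\nu_\ell:=|\ell\cap Q|>3m$. Parametrise such a line as $q+\tau v$, and put $\varphi_v=v_1+\xi_2v_2+\cdots+\xi_nv_n$. This is a polynomial of degree exactly $1$ in $\xi$.

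On $\ell$ we have $s=s(q)+\tau\varphi_v$. So a monomial of weight at most $m$ restricts to a polynomial in $\tau$ in which, for $i\geq m$, the coefficient of $\tau^i$ is divisible by $\varphi_v^{i-m}$. Replace the rows of $\mathcal M_Q$ that belong to $\ell$ by their successive divided differences in $\tau$, of orders $0,\ldots,\nu_\ell-1$. This is an invertible row operation over $\F$. A divided difference of order $i$ kills $1,\tau,\ldots,\tau^{i-1}$, so for $i\geq m$ the new row of order $i$ is divisible by $\varphi_v^{i-m}$. Thus $\ell$ contributes $\binom{\nu_\ell-m}2$ factors $\varphi_v$ to $\Delta_Q$.

Parallel lines use disjoint sets of rows, so their contributions add. Non-parallel lines give coprime factors. By \eqref{eq:det},
$$m\sum_{\ell\in\fL'}(\nu_\ell-m)\leq\sum_{\ell\in\fL'}\binom{\nu_\ell-m}2\leq wm|Q|,$$
and the lemma follows.
\end{proof}

The case $r=0$ of the next lemma is all that Theorem \ref{main} needs. Larger values of $r$ are reached in $\F_p^n$ by slicing with random hyperplanes.

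\begin{lemma}\label{sparse}
For each integer $r\geq0$ there is a constant $B_r\geq1$, depending only on $n$ and $r$, with the following property. Suppose that $r=0$ or $\F=\F_p$. Let $P\subset\F^n$ be $(d,\rho)$-sparse, with each point in at least $k$ lines of $\fL$. If
\begin{equation}\label{eq:hyp}
B_r\rho\leq(p/d)^{r+1}\qquad\text{and}\qquad B_r(\rho d^r+p^r)\leq k,
\end{equation}
then $k|P|\leq B_rd|\fL|$.
\end{lemma}

\begin{proof}
Let $r=0$, and take $w=\lceil\rho\rceil$. If $B_0$ is large, then $p\geq8A^nwd$, and Corollary \ref{partition} splits $P$ into $\lesssim1$ sets. Lemma \ref{determinant} then gives $k|P|\lesssim d|\fL|+\rho|P|$. Since $\rho\leq k/B_0$, the last term can be absorbed.

Now let $r\geq1$ and $\F=\F_p$, and assume the lemma for $r-1$. By \eqref{eq:hyp}, $p/d\geq B_r^{1/(r+1)}$ is large. Take $w=\lfloor p/(8A^nd)\rfloor\sim p/d$. Corollary \ref{partition} splits $P$ into at most $\rho'$ sets $Q$, where $1\leq\rho'\lesssim1+\rho d/p$. By \eqref{eq:det}, each has $\deg\Delta_Q\leq w\beta d|Q|\leq p|Q|/8$.

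Choose $\eta\in\F_p^{n-1}$ uniformly at random, and substitute it for $\xi$. We call the level sets of the resulting linear form \emph{slices}. Let $\fL_\eta$ be the set of lines of $\fL$ that lie in a slice; its expected size is at most $|\fL|/p$. We delete points of $P$ in two rounds.

First, from each $Q$ we delete as few points as possible so that the remaining rows of $\mathcal M_Q(\eta)$ are independent. The corank of $\mathcal M_Q(\eta)$ is at most the order of vanishing of $\Delta_Q$ at $\eta$. By Lemma \ref{sz}, we delete at most $|P|/8$ points on average.

Second, we delete the points that lie in fewer than $k'=k/(4p)$ lines of $\fL_\eta$. A line not parallel to the $x_1$-axis belongs to $\fL_\eta$ with probability $1/p$. Two non-parallel lines both do so with probability at most $1/p^2$. So the number of lines of $\fL_\eta$ through a given point of $P$ has mean at least $k/(2p)\geq B_r/2$, and variance at most its mean. By Chebyshev's inequality, we again delete at most $|P|/8$ points on average.

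Let $P_\eta$ be what remains. On a slice, our monomials restrict to polynomials of degree at most $\beta d$. So the part of $P_\eta$ in a slice is a union of at most $\rho'$ sets $Y$ with $h_Y(\beta d)=|Y|$, and is therefore $(\beta d,\rho')$-sparse. Moreover, \eqref{eq:hyp} gives
$$\rho'\lesssim1+\frac{(p/d)^r}{B_r},\qquad\rho'(\beta d)^{r-1}+p^{r-1}\lesssim_{n,r}\frac{\rho d^r+p^r}p\leq\frac{4k'}{B_r}.$$
Thus, if $B_r$ is large enough, \eqref{eq:hyp} holds for the parameters $r-1$, $\beta d$, $\rho'$ and $k'$. Applying the lemma in each slice and summing, we get $k'|P_\eta|\leq B_{r-1}\beta d|\fL_\eta|$. Taking expectations gives $\frac3{16}k|P|\leq B_{r-1}\beta d|\fL|$.
\end{proof}

\subsection{Multijoints impose many conditions}

\begin{lemma}\label{lower}
Let $Y$ be a set of points with $N(x)\geq\lambda\geq1$ and $l_i(x)\leq\theta L_i$ for all $i$. Then, for every integer $d\geq\beta$,
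$$\lambda|Y|^n\lesssim\Big(1+\frac{\theta|Y|}d\Big)^nh_Y(d)\,L_1\cdots L_n.$$
\end{lemma}

\begin{proof}
Apply Corollary \ref{smooth} with $\lfloor d/\beta\rfloor$ in place of $d$. The $e$-dimensional members of the cover have total degree $D_e\lesssim h_Y(d)/d^e$. For each $x\in Y$, fix a member $Z_x$ on which $x$ is regular, and extend all lines to $\Omega^n$.

For $S\subset\{1,\ldots,n\}$ with $|S|=n-\dim Z_x$, let $M_S(x)$ count the tuples in $\prod_{i\in S}\fL_i$ of lines through $x$ whose directions, together with $T_xZ_x$, span $\Omega^n$. Every basis of $\Omega^n$ has a subset that spans a complement of $T_xZ_x$. Hence
$$\lambda\leq N(x)\leq\sum_SM_S(x)\prod_{i\notin S}\theta L_i.$$
So there is a set $S$, of size $n-e$ say, such that $\gtrsim|Y|$ points have $\dim Z_x=e$ and $M_S(x)\gtrsim\lambda/\prod_{i\notin S}\theta L_i$. We claim that
\begin{equation}\label{eq:claim}
\lambda|Y|^{n-e}\lesssim\theta^eD_e\,L_1\cdots L_n.
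\end{equation}
For $1\leq e\leq n-1$, this is Theorem \ref{tyz} applied to the $e$-dimensional members of the cover and the collections $\fL_i$, $i\in S$. For $e=n$, it holds because $D_n\geq1$ and $\lambda\leq\prod_i\theta L_i$. For $e=0$, it follows from \eqref{eq:zhang} and $|Y|\lesssim D_0$. Multiplying \eqref{eq:claim} by $|Y|^e$ and inserting the bound on $D_e$ proves the lemma.
\end{proof}

\subsection{The upper bounds}
All our upper bounds follow from one lemma. In characteristic $0$, \eqref{eq:gain} is to be read as $g_0=k$.

\begin{lemma}\label{master}
Let $k,\lambda\geq1$, and let $J$ be a set of points with $N(x)\geq\lambda$, $l_1(x)\geq k$, and $l_i(x)\leq2kL_i/L_1$ for all $i$. Put $t=k|J|/L_1$, and define $g_r$ by \eqref{eq:gain}. Suppose that $r=0$, or that $\F=\F_p$ and $p^r\leq k$. If $t$ exceeds a suitable constant $C_n$, then
$$g_r\lambda|J|^{n-1}\lesssim L_1\cdots L_n.$$
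\end{lemma}

\begin{proof}
In $\F_p^n$ we have $k<p^n$, so in all cases $r<n$. Let $B=\max_{j<n}B_j$. If $r\geq1$ and $k<2Bp^r$, then $g_r\leq2B(p/t)^r=2Bg_{r-1}$. By decreasing $r$, we may therefore assume that $r=0$ or $k\geq2Bp^r$.

Put $\rho=g_r/(2B)$ and $d=\lfloor t/(2B)\rfloor$. We have $d\geq\beta$ if $C_n$ is large. If $\rho<1$, the lemma follows from \eqref{eq:zhang}, so assume that $\rho\geq1$. Then $k\geq2Bp^r$ also when $r=0$. Since $d\leq t$, the conditions \eqref{eq:hyp} hold.

Let $Y\subset J$ be a maximal, possibly empty, set with $\rho\,h_Y(d)\leq|Y|$. Then $J\setminus Y$ is $(d,\rho)$-sparse, because a subset violating sparseness could be added to $Y$. By Lemma \ref{sparse},
$$k|J\setminus Y|\leq BdL_1\leq\tfrac12k|J|,$$
so $|Y|\geq|J|/2$. Now apply Lemma \ref{lower} to $Y$ with $\theta=2k/L_1$. As $\theta|Y|\leq2t\lesssim d$, we obtain
$$\lambda|J|^n\lesssim h_Y(d)\,L_1\cdots L_n\leq\frac{|J|}\rho L_1\cdots L_n,$$
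as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $x\in J$, choose an index $m(x)$ that maximises $l_i(x)/L_i$. For $1\leq m\leq n$ and $\kappa\in\{1,2,4,\ldots\}$, let $J_{m,\kappa}$ be the set of $x\in J$ with $m(x)=m$ and $\kappa\leq l_m(x)<2\kappa$. Lemma \ref{master}, with $\fL_m$ as the first collection, gives
$$|J_{m,\kappa}|\lesssim\left(\frac{L_1\cdots L_n}{\kappa\lambda}\right)^{\frac1{n-1}}+\frac{L_m}\kappa.$$
If $J_{m,\kappa}\neq\emptyset$, then $2\kappa/L_m>k/L_i$ for every $i$, and in particular $2\kappa>k$. Summing the two geometric series in $\kappa$, and then summing over $m$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
This is Lemma \ref{master} with $\fL_1=\cdots=\fL_n=\fL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgeneric}]
The points of $J^k(\fL)$ have $N(x)\gtrsim k^n$, so Theorem \ref{main} settles characteristic $0$. In characteristic $p$, Theorem \ref{charp} gives \eqref{eq:generic} unless $t>C_n$ and $g_0=p/t<k$. In that case, substituting $|J|=tL/k$ in the theorem gives $L\gtrsim pkt^{n-2}\geq p^{n-1}k^{3-n}$. This is excluded when $c_n$ is small.
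\end{proof}

\section{Sharpness of the bounds}\label{examples}

The main examples are variants of Elekes's planar grid \cite{El}. We write $[a]=\{0,\ldots,a-1\}\subset\F$, and $\mathbf e_j$ for the standard basis vectors.

\subsection{Characteristic zero}

\begin{proof}[Proof of Theorem \ref{extremal}]
For the upper bound, apply Theorem \ref{main} twice: once in $\F^n$, and once, with $\lambda=k(k-1)$, after a generic projection to $\F^2$.

For the lower bound, put $\mu=\lceil(\lambda/k^2)^{1/(n-2)}\rceil$, so that $1\leq\mu\leq k$. For integers $1\leq u\leq t$, let
$$J=[kt]\times[t]\times[u]^{n-2}.$$
Take all lines that meet $J$ and have one of the directions
$$b\,\mathbf e_1+\mathbf e_2\quad(b\in[2k]),\qquad b\,\mathbf e_1+\mathbf e_j\quad(b\in[\mu],\ 3\leq j\leq n).$$
Each $x\in J$ has $l(x)\geq k$ and $N(x)\geq k^2\mu^{n-2}\geq\lambda$. Counting the lines of direction $b\,\mathbf e_1+\mathbf e_j$ by their intersections with $\{x_j=0\}$, we see that there are $\lesssim|J|(k/t+\mu/u)$ lines in all. Let $L'$ be a sufficiently small constant multiple of $L$.

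If $L'\geq k^3/\mu$, take $u=\lfloor(L'\mu/k^3)^{\frac1{n-1}}\rfloor$ and $t=\lfloor uk/\mu\rfloor$. There are $\lesssim k^3u^{n-1}/\mu\leq L'$ lines, and $|J|\sim k^3u^n/\mu^2\sim(L^n/(k\lambda))^{\frac1{n-1}}$.

If $k^2\leq L'<k^3/\mu$, take $u=1$ and $t=\lfloor L'/k^2\rfloor$. Then $\mu\leq k/t$, so there are $\lesssim k^2t\leq L'$ lines, and $|J|\sim L^2/k^3$.

In all cases we can instead take $\sim L/k$ arbitrary points, with lines of the above directions through each. This gives the term $L/k$, which dominates $L^2/k^3$ when $L'<k^2$.
\end{proof}

\subsection{Characteristic $p$}
In $\F_p^n$ we always have $t\leq p$ and $k<2p^{n-1}$. Up to constants, we may therefore write $k=p^r\kappa$, with integers $0\leq r\leq n-2$ and $2\leq\kappa\leq p$. For an integer $1\leq t\leq p$, put $M=\min\{\kappa t,p\}$ and
$$J=\F_p^r\times[M]\times[t]^{n-r-1},\qquad\text{so that}\qquad|J|=g_rt^n.$$
Take all lines that meet $J$ and have a direction $(a,b,\mathbf e_j)$, where $a\in\F_p^r$, $b\in[\kappa]$ and $1\leq j\leq n-r-1$. Each direction accounts for between $|J|/t$ and $2|J|/t$ lines. So $L\sim k|J|/t$, and $l(x)\sim k$ on $J$.

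A proper affine subspace of $\F_p^{r+1}$ contains at most half of $\F_p^r\times[\kappa]$. Hence there are $\gtrsim k^{r+2}$ independent $(r+2)$-tuples of directions with $j=1$. Adding one direction for each other $j$ shows that $N(x)\gtrsim k^n$ on $J$. Finally,
$$g_rk^n|J|^{n-1}=(k|J|/t)^n\sim L^n,$$
so the bound of Theorem \ref{charp} is attained up to constants. For $r=0$, the example serves in every field of characteristic $p$.

\subsection{Generic joints in $\R^3$}
We show that no bound of the form $|J^k(\fL)|\leq C(L^{3/2}/k^{2+\varepsilon}+L/k)$ holds with $\varepsilon>0$. Fix an integer $D>2+1/\varepsilon$. As in Behrend's construction \cite{Be}, some sphere contains a set $S$ of $k\geq h^{D-2}/D$ points of $[h]^D$. Any three of the vectors $(1,v)$, $v\in S$, are independent.

Take all lines with these directions that meet $[t]\times[th]^D$, and project generically to $\R^3$. We obtain $L\leq k(2th)^D$ lines, and at least $t(th)^D\geq2^{-D}tL/k$ points of $J^k(\fL)$. For fixed $t$ we have $L\lesssim_{t,D}k^{2+2/(D-2)}$, so $L^{3/2}/k^{2+\varepsilon}=o(L/k)$ as $h\to\infty$. The proposed bound therefore fails once $t>2^DC$.

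\end{document}
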